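\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\SD}{\Sigma_{\mathcal D}}
\newcommand{\SN}{\Sigma_{\mathcal N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[H\"older regularity for a fractional mixed problem]{A short proof of H\"older regularity for a fractional elliptic problem with mixed Dirichlet--Neumann boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carmona, Colorado, Leonori and Ortega on H\"older continuity for the spectral fractional Laplacian with mixed boundary conditions. It rests on one global maximum principle, used twice.
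\end{abstract}
\maketitle

\section{Introduction}

This note concerns the continuity up to the boundary of the solution to
\begin{equation}\label{P}
\begin{cases}
(-\Delta)^s u=f & \text{in }\Omega,\\
u=0 & \text{on }\SD,\\
\partial u/\partial\nu=0 & \text{on }\SN,
\end{cases}
\tag{$P^s$}
\end{equation}
where $(-\Delta)^s$ is the spectral fractional Laplacian, $\nu$ is the outer normal and $f\in L^p(\Omega)$, $1\le p\le\infty$. The geometric hypotheses are those of Carmona, Colorado, Leonori and Ortega \cite{CCLO}:
\[
(\mathfrak B)\quad\left\{
\begin{array}{l}
\Omega\subset\mathbb R^N,\ N\ge1,\text{ is bounded, connected, open and Lipschitz};\\
\partial\Omega\text{ is the disjoint union of smooth $(N-1)$-manifolds $\SD$ and $\SN$};\\
\SD\text{ is closed and }0<|\SD|<|\partial\Omega|;\\
\text{their common boundary $\Gamma=\SD\cap\overline{\SN}$ is a smooth $(N-2)$-manifold.}
\end{array}\right.
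\]
Our purpose is to give a simple proof of their main result, which they state for $\frac12<s<1$.

\begin{theorem}\label{main}
Assume $(\mathfrak B)$, and let $0<s<1$ and $p>\frac N{2s}$. There are $0<\gamma<\frac12$ and $C>0$, depending only on $N,s,p,\Omega$ and $\SD$, such that for every $f\in L^p(\Omega)$ the solution to \eqref{P} belongs to $\mathcal C^\gamma(\overline\Omega)$ and satisfies $\|u\|_{\mathcal C^\gamma(\overline\Omega)}\le\mathscr H:=C\|f\|_{L^p(\Omega)}$. In particular,
\[
|u(x)-u(y)|\le\mathscr H|x-y|^\gamma\qquad\text{for all }x,y\in\overline\Omega.
\]
\end{theorem}

The proof in \cite{CCLO} passes to the Caffarelli--Silvestre extension and adapts the method of De Giorgi \cite{DG} and Stampacchia \cite{S60} to a degenerate equation in a cylinder. The shortest earlier route that we know works instead with the Laplacian itself, and needs two substantial results. The first is H\"older regularity for the second order mixed problem. Besides \cite{S60}, see Taylor, Ott and Brown \cite[Section 3]{TOB} for the homogeneous equation, ter Elst and Rehberg \cite{ER} for a proof through De Giorgi estimates and Campanato spaces, and Haller, Meinlschmidt and Rehberg \cite{HMR} for a reduction to the Dirichlet theory when $N\le4$. The second is a smoothing estimate for the heat semigroup: the H\"older kernel bounds of \cite{ER}, or ultracontractivity followed by interpolation as in \cite[Section 3]{HMR}. That section is the closest work to ours, and the reduction to the Laplacian is therefore not new.

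We use neither result. Our simplification is that one elementary global estimate, Lemma \ref{max}, does the work of several parts of these theories. Applied to a truncation of the resolvent, it replaces ultracontractivity. Applied to the difference between a solution and a bump function, it replaces the local boundedness theorem and its iteration over shrinking balls. It also carries the right-hand side, so that solutions need not be split into homogeneous and inhomogeneous parts. What remains is one logarithmic test function and one integral of resolvents. Interior, Dirichlet, Neumann and interface points are covered by the same computation, in every dimension.

The individual devices are classical. Lemma \ref{max} is a form of Stampacchia's maximum principle \cite{S65}, proved with a differential inequality as in \cite[Chapter 2]{LU}. The two-step plan of Lemma \ref{osc} is De Giorgi's, and the logarithm is Moser's \cite{M}. Localizing a global maximum principle with a bump imitates the use of the Aleksandrov estimate by Krylov and Safonov \cite{KS}. For other short treatments of the interior second order theorem see Tilli \cite{T}, who also replaces iteration by a differential inequality, and Klaus and Liao \cite{KL}, who take local boundedness as given.

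The smoothness of $\SD$ and $\Gamma$ enters only through the existence of $\kappa>0$ such that
\begin{equation}\label{thick}
|\SD\cap B_r(z)|\ge\kappa r^{N-1}\qquad\text{for all }z\in\SD,\ 0<r\le1,
\end{equation}
a condition also used in \cite{TOB}. Here $|\cdot|$ is surface measure (counting measure if $N=1$). It follows from $(\mathfrak B)$, because the compact manifold $\SD$ is covered by finitely many charts onto discs and half-discs. We thus obtain a uniform estimate when the boundary conditions move.

\begin{theorem}\label{moving}
Let $\Omega,s,p$ be as above, and let $\{\SD(\alpha)\}$ be any family of nonempty closed subsets of $\partial\Omega$ satisfying \eqref{thick} with the same $\kappa$. Then the corresponding solutions satisfy $\|u_\alpha\|_{\mathcal C^\gamma(\overline\Omega)}\le C\|f\|_{L^p(\Omega)}$, with $0<\gamma<\frac12$ and $C$ independent of $\alpha$.
\end{theorem}

In \cite{CCLO} the constant of Theorem \ref{main} is written $\mathscr H(N,s,f,p,|\SD|)$. This notation leaves the geometry implicit, since the constant obtained there also involves a radius determined by the domain and its boundary partition. Remark \ref{example} shows that a dependence on $\SD$ beyond its measure cannot be avoided.

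\section{Functional setting and preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\Omega(z,r)=\Omega\cap B_r(z)$. The letter $C$ denotes constants that depend only on $N,s,p,\Omega$ and $\kappa$.

Let $V$ be the space of functions in $H^1(\Omega)$ whose trace vanishes on $\SD$. The mixed Laplacian is the self-adjoint operator $A$ in $L^2(\Omega)$ for which $Av=g$ means
\begin{equation}\label{weak}
v\in V,\qquad\int_\Omega\nabla v\cdot\nabla\psi=\int_\Omega g\psi\quad\text{for all }\psi\in V.
\end{equation}
It has an orthonormal basis of eigenfunctions $\varphi_j$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. By definition $(-\Delta)^s=A^s$, and $H^s_{\SD}(\Omega)$ is the domain of $A^{s/2}$.

\begin{definition}
A solution to \eqref{P} is a function $u\in H^s_{\SD}(\Omega)$ with $\int_\Omega A^{s/2}u\,A^{s/2}\psi=\int_\Omega f\psi$ for all $\psi\in H^s_{\SD}(\Omega)$.
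\end{definition}

We only need the choice $\psi=\varphi_j$, which already determines $u$:
\begin{equation}\label{coeff}
\lambda_j^s\int_\Omega u\varphi_j=\int_\Omega f\varphi_j\qquad\text{for all }j.
\end{equation}
Here $\varphi_j\in H^1(\Omega)\subset L^{p'}(\Omega)$, because $p>N/2$. For $f\in L^2(\Omega)$, the identity $\int_0^\infty t^{-s}(t+\lambda)^{-1}dt=\frac{\pi}{\sin\pi s}\lambda^{-s}$ turns \eqref{coeff} into Balakrishnan's formula \cite{B},
\begin{equation}\label{bal}
u=\frac{\sin\pi s}{\pi}\int_0^\infty t^{-s}v_t\,dt\quad\text{in }L^2(\Omega),\qquad v_t:=(t+A)^{-1}f.
\end{equation}

If $f$ is bounded, we have the usual contraction estimates
\begin{equation}\label{contr}
t\|v_t\|_q\le\|f\|_q,\qquad\|Av_t\|_q\le2\|f\|_q,\qquad1\le q\le\infty.
\end{equation}
Indeed, testing with $\psi=(v_t-k)_+$, $k=\|f\|_\infty/t$, gives $\|\nabla\psi\|_2^2+t\|\psi\|_2^2=\int_\Omega(f-tk)\psi\le0$. Applied to $\pm f$, this proves the first estimate for $q=\infty$. The case $q=1$ follows by self-adjointness, and the others by the Riesz--Thorin theorem. For the second estimate, use $Av_t=f-tv_t$.

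All the geometry that we need is contained in two standard inequalities.

\begin{lemma}\label{sob}
{\rm(a)} Every $w\in V$ satisfies $\|w\|_{N/(N-1)}\le C\|\nabla w\|_1$, where $N/(N-1)=\infty$ if $N=1$.

{\rm(b)} There are $K\ge2$ and $0<R_0\le1$, depending only on $\Omega$, with the following property. Let $z\in\overline\Omega$, $0<r\le R_0$ and $w\in H^1(\Omega)$. Suppose either that $w\in V$ and $\dist(z,\SD)\le r$, or that $w$ vanishes on at least half of $\Omega(z,2r)$. Then
\[
\int_{\Omega(z,2r)}w^2\le Cr^2\int_{\Omega(z,Kr)}|\nabla w|^2.
\]
\end{lemma}

\begin{proof}
(a) Let $a$ be the mean of $w$. The Sobolev--Poincar\'e and trace inequalities in $W^{1,1}(\Omega)$ state that
$\|w-a\|_{N/(N-1)}+\|w-a\|_{L^1(\partial\Omega)}\le C\|\nabla w\|_1$.
The second term is at least $|a|\,|\SD|\ge\kappa|a|$, and (a) follows.

(b) For suitable $K$ and $R_0$ there is a number $a$ such that
\begin{equation}\label{poin}
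\int_{\Omega(z,2r)}|w-a|^2+r\int_{\partial\Omega\cap B_{2r}(z)}|w-a|^2\le Cr^2\int_{\Omega(z,Kr)}|\nabla w|^2.
\end{equation}
If $B_{2r}(z)\subset\Omega$, this is Poincar\'e's inequality in a ball. Otherwise, flattening the boundary gives a set between $\Omega(z,2r)$ and $\Omega(z,Kr)$ which is a uniformly bi-Lipschitz image of a cube of side $r$, with one face covering $\partial\Omega\cap B_{2r}(z)$. The Poincar\'e and trace inequalities in the cube then give \eqref{poin}. The left side of \eqref{poin} is at least $\kappa r^Na^2$ under the first hypothesis, by \eqref{thick}, and at least $\frac12|\Omega(z,2r)|a^2$ under the second. In both cases it controls $\int_{\Omega(z,2r)}a^2$, and (b) follows.
\end{proof}

\section{H\"older regularity}

Since $\Omega$ is bounded, we may assume $p<\infty$. Throughout this section
\[
\sigma=2-\frac Np>0,
\]
and $v$ denotes a bounded function in the domain of $A$ such that $Av$ is bounded. By \eqref{contr}, the resolvents $v_t$ of a bounded $f$ are of this kind. We begin with the maximum principle.

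\begin{lemma}\label{max}
Let $w\in V$ be bounded and nonnegative, and suppose that $|\nabla(w-v)|\le L$ a.e.\ in $E=\{w>0\}$. Then
\[
\|w\|_\infty\le C\left(L|E|^{1/N}+\|Av\|_p|E|^{\sigma/N}\right).
\]
\end{lemma}

\begin{proof}
Assume $m=\|w\|_\infty>0$. For $0\le k<m$ put $\psi=(w-k)_+\in V$, $\mu(k)=|\{w>k\}|$ and $y(k)=\int_\Omega\psi$. By \eqref{weak},
\[
\|\nabla\psi\|_2^2=\int_\Omega\psi\,Av+\int_\Omega\nabla(w-v)\cdot\nabla\psi
\le m\|Av\|_p\,\mu^{1-1/p}+\tfrac12L^2\mu+\tfrac12\|\nabla\psi\|_2^2.
\]
Hence $\|\nabla\psi\|_2^2\le H^2\mu^{1-1/p}$, where $H^2=2m\|Av\|_p+L^2|E|^{1/p}$. H\"older's inequality and Lemma \ref{sob}(a) give
\begin{equation}\label{ode}
y\le\mu^{\frac1N}\|\psi\|_{N/(N-1)}\le C\mu^{\frac1N+\frac12}\|\nabla\psi\|_2\le CH\mu^{1+\delta},\qquad\delta=\frac{\sigma}{2N}.
\end{equation}
The function $y$ is Lipschitz and positive on $[0,m)$, and $y'=-\mu$ a.e. Thus \eqref{ode} says that $1\le(CH/y)^{1/(1+\delta)}(-y')$. Integrating over $(0,m)$ and then using \eqref{ode} at $k=0$, we find
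\[
m\le CH^{\frac1{1+\delta}}y(0)^{\frac\delta{1+\delta}}\le CH|E|^\delta.
\]
Squaring gives $m^2\le C\big(m\|Av\|_p|E|^{\sigma/N}+L^2|E|^{2/N}\big)$, and Young's inequality finishes the proof.
\end{proof}

Its first application is the decay of the resolvent.

\begin{corollary}\label{decay}
If $f$ is bounded and $t>0$, then $\|v_t\|_\infty\le C(1+t)^{-\sigma/2}\|f\|_p$.
\end{corollary}

\begin{proof}
Normalize $\|f\|_p=1$, and choose the sign of $f$ so that $M=\|v_t\|_\infty>0$ is the essential supremum of $v_t$. Apply Lemma \ref{max} to $v=v_t$ and $w=(v_t-M/2)_+$, with $L=0$. Together with \eqref{contr} and Chebyshev's inequality, it gives
\[
M\le C|E|^{\sigma/N},\qquad|E|\le\min\big\{|\Omega|,\,(2/(tM))^p\big\}.
\]
The first bound on $|E|$ yields $M\le C$. Since $1+p\sigma/N=2p/N$, the second yields $M\le Ct^{-\sigma/2}$.
\end{proof}

The second application is the decay of the oscillation. Fix $z\in\overline\Omega$, let $\omega(r)$ be the essential oscillation of $v$ in $\Omega(z,r)$, and set $\Lambda=2K$.

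\begin{lemma}\label{osc}
There is $0<\theta<1$, depending only on $N,p,\Omega$ and $\kappa$, such that
\[
\omega(\rho/\Lambda^2)\le\theta\,\omega(\rho)+C\rho^\sigma\|Av\|_p\qquad\text{for }0<\rho\le R_0.
\]
\end{lemma}

\begin{proof}
If $\dist(z,\SD)\le\rho/\Lambda$, put $r=\rho/\Lambda$. Otherwise put $r=\rho/\Lambda^2$. We then have, respectively,
\[
\text{(D)}\quad\dist(z,\SD)\le r\qquad\text{or}\qquad\text{(N)}\quad\dist(z,\SD)>\Lambda r.
\]
Since $\omega$ is nondecreasing, it suffices to prove, for a small constant $0<\varepsilon<\frac14$ chosen below, that
\begin{equation}\label{goal}
\omega(r)\le(1-\varepsilon/4)\,\omega(\Lambda r)+\varepsilon^{-1}r^\sigma\|Av\|_p.
\end{equation}
In the proof of \eqref{goal} the constants $C$ do not depend on $\varepsilon$. There is nothing to prove if the last term is at least $\omega(\Lambda r)$. So, after multiplying $v$ by a constant, we may assume
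\begin{equation}\label{norm}
\omega(\Lambda r)=2,\qquad r^\sigma\|Av\|_p\le2\varepsilon.
\end{equation}
Let $M$ be the essential supremum of $v$ in $\Omega(z,\Lambda r)$, so that $M-1$ is the midpoint between its extreme values there. Replacing $v$ by $-v$ if necessary, we arrange that $M-1\ge0$ in case (D), and that $v\le M-1$ on at least half of $\Omega(z,2r)$ in case (N). Define
\[
h=(M-v)_++\varepsilon\in H^1(\Omega).
\]
Then $\nabla h=-\nabla v$ in $\Omega(z,\Lambda r)$. Moreover $h\ge1$ on $\SD$ in case (D), and $h\ge1$ on at least half of $\Omega(z,2r)$ in case (N).

Take cut-offs $0\le\eta,\zeta\le1$ with Lipschitz constant at most $1/r$, such that $\eta=1$ in $B_{Kr}(z)$, $\eta=0$ outside $B_{\Lambda r}(z)$, $\zeta=1$ in $B_r(z)$ and $\zeta=0$ outside $B_{2r}(z)$. The functions
\[
\psi=\eta^2(1/h-1)_+\qquad\text{and}\qquad w=(2\varepsilon\zeta-h)_+
\]
belong to $V$. Indeed, on $\SD$ we have $h\ge1$ in case (D) and $\eta=\zeta=0$ in case (N).

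\smallskip
\emph{Step 1: the set $E=\{w>0\}$ is small.} Let $\ell=(-\log h)_+$. Almost everywhere,
\[
\nabla v\cdot\nabla\psi=\eta^2|\nabla\ell|^2+2(1-h)_+\,\eta\nabla\eta\cdot\nabla\ell\ge\tfrac12\eta^2|\nabla\ell|^2-2|\nabla\eta|^2.
\]
Since $0\le\psi\le1/\varepsilon$, we obtain from \eqref{weak} and \eqref{norm}
\[
\int_{\Omega(z,Kr)}|\nabla\ell|^2\le4\int_\Omega|\nabla\eta|^2+\frac2\varepsilon\|Av\|_p|B_{\Lambda r}|^{1-1/p}\le Cr^{N-2}.
\]
Lemma \ref{sob}(b) applies to $\ell$ in both cases and gives $\int_{\Omega(z,2r)}\ell^2\le Cr^N$. The set $E$ lies in $\Omega(z,2r)$, and $h<2\varepsilon$ on it. Therefore
\[
|E|\le Cr^N|\log2\varepsilon|^{-2}.
\]

\emph{Step 2: $w$ is small.} In $E$ we have $|\nabla(w-v)|=2\varepsilon|\nabla\zeta|\le2\varepsilon/r$. By Lemma \ref{max}, \eqref{norm} and Step 1,
\[
\|w\|_\infty\le C\varepsilon\left(|\log2\varepsilon|^{-2/N}+|\log2\varepsilon|^{-2\sigma/N}\right).
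\]
Fix $\varepsilon$ so small that the right side is at most $\varepsilon/2$. In $\Omega(z,r)$, where $\zeta=1$, this gives $h\ge3\varepsilon/2$, that is, $v\le M-\varepsilon/2$. As $v\ge M-2$ there, $\omega(r)\le2-\varepsilon/2$, which proves \eqref{goal}.
\end{proof}

From now on put $b=\Lambda^2$ and fix $\gamma$ such that
\begin{equation}\label{gamma}
0<\gamma<\min\Big\{\frac12,\,2s-\frac Np\Big\},\qquad\theta b^\gamma<1.
\end{equation}

\begin{corollary}\label{holder}
The function $v$ has a continuous representative on $\overline\Omega$, and for $0<R\le R_0$,
\[
|v(x)-v(y)|\le C\big(\|v\|_\infty+R^\sigma\|Av\|_p\big)\Big(\frac{|x-y|}{R}\Big)^\gamma\qquad\text{for all }x,y\in\overline\Omega.
\]
\end{corollary}

\begin{proof}
Let $S=\|v\|_\infty+R^\sigma\|Av\|_p$ and $a_j=b^{j\gamma}\omega(b^{-j}R)$. Since $\gamma<\sigma$, Lemma \ref{osc} gives $a_{j+1}\le\theta b^\gamma a_j+CS$. As $a_0\le2S$, it follows that $a_j\le CS$ for all $j$. By monotonicity $\omega(\rho)\le CS(\rho/R)^\gamma$ for $\rho\le R$, and this bound is trivial for $\rho>R$. Taking $z=x$ and $\rho=2|x-y|$ proves the estimate at Lebesgue points of $v$, and it extends by continuity.
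\end{proof}

It remains to integrate.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $f$ is bounded. Apply Corollary \ref{holder} to $v_t$ with $R=R_0(1+t)^{-1/2}$. By Corollary \ref{decay} and \eqref{contr},
\[
\|v_t\|_{\mathcal C^\gamma(\overline\Omega)}\le C(1+t)^{(\gamma-\sigma)/2}\|f\|_p.
\]
The function $t^{-s}(1+t)^{(\gamma-\sigma)/2}$ is integrable on $(0,\infty)$, because $s<1$ and $s+(\sigma-\gamma)/2>1$ by \eqref{gamma}. Also $t\mapsto v_t$ is continuous in the supremum norm, by the resolvent identity and \eqref{contr}. Hence the integral \eqref{bal} converges in $\mathcal C(\overline\Omega)$. Estimating $u(x)$ and $u(x)-u(y)$ under the integral sign, we get
\begin{equation}\label{final}
\|u\|_{\mathcal C^\gamma(\overline\Omega)}\le C\|f\|_p.
\end{equation}

For general $f$, take bounded $f_n\to f$ in $L^p(\Omega)$. By \eqref{final} and linearity, the corresponding solutions converge in $\mathcal C^\gamma(\overline\Omega)$. Their limit satisfies \eqref{final}. It also satisfies \eqref{coeff}, and so it equals $u$.
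\end{proof}

\section{Moving the boundary conditions}

\begin{proof}[Proof of Theorem \ref{moving}]
The shape of $\SD$ was used only in Lemma \ref{sob}, through \eqref{thick}. Thus the exponent in \eqref{gamma} and the constant in \eqref{final} depend only on $N,s,p,\Omega$ and $\kappa$.
\end{proof}

\begin{remark}\label{example}
The number $\kappa$ cannot be replaced by $|\SD|$, even for fixed $\Omega$ and $f$. Let $\Omega$ be the unit disc, $\SD$ the closed lower half-circle, $z=(0,1)$ and $f=\varphi_1>0$. Then $u=\lambda_1^{-s}\varphi_1$, and $u(z)>0$ by Hopf's lemma. Form $\Sigma_n$ by shortening $\SD$ by $1/n$ at both ends and adding the closed arc of length $2/n$ centred at $z$. Each $\Sigma_n$ satisfies $(\mathfrak B)$ and has length $\pi$. Let $A_n$ and $u_n$ be the corresponding operators and solutions, with the same $f$.

For fixed $t>0$, the functions $(t+A_n)^{-1}f$ are bounded in $H^1(\Omega)$. Any weak limit lies in $V$ and satisfies the equation for $v_t$ against all functions in $V$ that vanish near $z$. These are dense in $V$, because a point has zero capacity. Hence $(t+A_n)^{-1}f\to v_t$ in $L^2(\Omega)$. All the sets $\Sigma_n$ contain a fixed arc, so $\|(t+A_n)^{-1}f\|_2\le\|f\|_2/(t+c)$ for some $c>0$. By \eqref{bal} and dominated convergence, $u_n\to u$ in $L^2(\Omega)$.

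On the other hand $u_n(z)=0$, since the proof of Theorem \ref{main} exhibits $u_n$ as a uniform limit of continuous functions vanishing on $\Sigma_n$. If the $u_n$ had a common modulus of continuity, the Arzel\`a--Ascoli theorem would give $u(z)=0$, a contradiction.

The same argument applies if the half-circle is not shortened, and then the sets $\Sigma_n$ are nested. So the uniform estimate for nested families in \cite[Theorem 1.2]{CCLO} also requires some uniform geometric condition, such as \eqref{thick}.
\end{remark}

\end{document}
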